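# Joint diagonalisation and the recovery of common blocks: a sharp threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

A standard way to find the common block structure of several Hermitian matrices is to make them jointly as diagonal as possible and then to permute the coordinates. Abed-Meraim and Belouchrani (2004) conjectured that this procedure is correct whenever an exact block structure exists. We settle the conjecture by showing that (i) it is true when every block has size at most two, and (ii) it is false, on an open set of families, as soon as two blocks have size at least three. Both statements hold over the real and the complex numbers. The proofs rest on the observation that an orthonormal basis of the whole space projects onto a tight frame in each block. In two dimensions a singular value decomposition shows that no frame does better than a basis, whereas in three dimensions a pair of complementary frames can. We illustrate the failure with seven explicit $6\times6$ matrices, and show that it persists in high dimensions and under Pham's non-orthogonal criterion.

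## 1 Introduction

Many multivariate signals are mixtures of sources that fall into groups, with dependence inside each group and none between groups. After whitening, the autocovariance or cumulant matrices of such a signal are block diagonal in an unknown orthonormal basis. Separating the groups amounts to finding that basis, a task known as joint block diagonalisation.

In practice the block sizes are rarely known, while efficient algorithms are available for blocks of size one. It is therefore common to ignore the groups at first, to minimise the sum of squares of all off-diagonal entries, and to cluster the resulting coordinates afterwards. The method performs well in simulations. Its justification, however, is a conjecture: that the best joint diagonaliser is already a joint block diagonaliser, up to the order of its columns. The difficulty is that the criterion also penalises the entries inside the blocks. These cannot be made to vanish, and one might reduce them by giving up the zeros between the blocks.

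We determine when such a trade can be profitable. For blocks of a common size the answer is complete: the conjecture holds for every family if and only if that size is one or two. For unequal sizes we cover every pattern except those with exactly one block of size three or more.

There is a substantial literature on both problems. The least squares criterion underlies the JADE method of Cardoso and Souloumiac (1993) and the SOBI method of Belouchrani et al. (1997), and Pham (2001) introduced a likelihood criterion that dispenses with orthogonality. Cardoso (1998) proposed to recover multidimensional components by grouping one-dimensional ones. Szabó et al. (2012) gave sufficient conditions for this principle under an entropy criterion, which we do not study here. The matrix conjecture is due to Abed-Meraim and Belouchrani (2004). The closest earlier result is that of Theis (2007), who established a local version for block diagonalisers that are optimal within each block. Cai and Liu (2017) describe the conjecture as only partly proved, and they and Maehara and Murota (2011) develop algebraic methods that do not rely on it. To our knowledge the global statement has been neither proved nor disproved for any block size greater than one.

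Section 2 formulates the conjecture and treats blocks of size at most two. Section 3 constructs the counterexamples. Section 4 examines the size of the failure and the non-orthogonal criterion, and Section 5 concludes. The proofs are collected in the supplement at the end of the paper.

## 2 Diagonalising families with small blocks

### 2.1 The criterion and the conjecture

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $A_1,\dots,A_K$ be Hermitian $p\times p$ matrices over $\mathbb F$. In the real case, Hermitian means symmetric and unitary means orthogonal. For a unitary matrix $W$ with columns $w_1,\dots,w_p$, the joint diagonalisation criterion is

$$
\operatorname{off}(W)=\sum_{k=1}^K\sum_{i\ne j}|w_i^*A_kw_j|^2 .
$$

For a unit vector $w$, put

$$
x(w)=(w^*A_1w,\dots,w^*A_Kw)\in\mathbb R^K,\qquad f(w)=\|x(w)\|^2,
$$

and let $J(W)=\sum_i f(w_i)$. The Frobenius norm is unitarily invariant, so

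$$
\operatorname{off}(W)=\sum_k\|A_k\|_F^2-J(W).
$$

Minimising $\operatorname{off}$ is thus the same as maximising $J$.

We assume throughout that $\mathbb F^p=V_1\oplus\dots\oplus V_m$ is an orthogonal decomposition into subspaces that are invariant under every $A_k$. We call $p_r=\dim V_r$ the block sizes.

**Definition 1.** An invertible matrix is *adapted* if each of its columns lies in one of the $V_r$. The family is *simple* if its only common invariant subspaces are sums of the $V_r$. The *gap* of the family is

$$
\Delta=\min_{W\text{ unitary, adapted}}\operatorname{off}(W)-\min_{W\text{ unitary}}\operatorname{off}(W).
$$

For a simple family, the adapted unitary matrices are exactly those that produce the finest block diagonal form after a permutation of the columns. In its weakest form the conjecture asserts that $\Delta=0$, that is, that some minimiser is adapted. The strong form asserts that every minimiser is adapted. It can fail for trivial reasons, for example when two blocks are identical, so it is natural to require it only for generic families.

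### 2.2 Optimisation via singular value decomposition

Any unit vector can be written as $w=\sum_r\sqrt{\pi_r}\,u_r$, with unit vectors $u_r\in V_r$ and weights $\pi_r\ge0$ that sum to one. Invariance of the $V_r$ gives $x(w)=\sum_r\pi_rx(u_r)$, and hence

$$
f(w)=\sum_r\pi_rf(u_r)-\sum_{r<s}\pi_r\pi_s\|x(u_r)-x(u_s)\|^2. \tag{1}
$$

Write $\pi_{ir}$ and $u_{ir}$ for these quantities when $w$ is the $i$-th column of a unitary matrix. Restricting $\sum_iw_iw_i^*=I$ to $V_r$ yields

$$
\sum_i\pi_{ir}\,u_{ir}u_{ir}^*=I_{V_r},\qquad \sum_i\pi_{ir}=p_r. \tag{2}
$$

Thus the projected columns form a tight frame of each block.

Let $A_k^{(r)}$ be the restriction of $A_k$ to $V_r$, and put $\mu_r=p_r^{-1}(\operatorname{tr}A_k^{(r)})_{k\le K}$. Let $L_r$ be the linear map that sends a traceless Hermitian operator $N$ on $V_r$ to $(\operatorname{tr}A_k^{(r)}N)_{k\le K}$. Denote by $\sigma_r$ its largest singular value with respect to the Frobenius norm, with $\sigma_r=0$ if $p_r=1$.

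**Theorem 1.** *Suppose that $p_r\le2$ for all $r$. Then $\Delta=0$, and*

$$
\max_W J(W)=\sum_{r=1}^m\left(p_r\|\mu_r\|^2+\sigma_r^2\right).
$$

*Moreover, for Lebesgue almost every choice of the blocks $A_k^{(r)}$, every minimiser of $\operatorname{off}$ is adapted.*

We add three remarks.

(a) There is no restriction on the number of blocks or of matrices, and the first assertion needs no separation between the blocks.

(b) The optimal basis within one block of size two is the Jacobi rotation of Cardoso and Souloumiac (1996). The new point is that the same bound holds for every tight frame. The use of (1) and (2) to pass to single blocks parallels the use of the entropy power inequality by Szabó et al. (2012).

(c) A general complex matrix may be replaced by its Hermitian and skew-Hermitian parts, the latter multiplied by $\sqrt{-1}$, and a general real matrix by its symmetric part. Neither replacement changes $J$, so the first assertion also covers non-Hermitian block diagonal families.

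## 3 Mixing of larger blocks

### 3.1 Construction via complementary frames

Identity (1) suggests two requirements for a counterexample. The projected frames should score higher than any orthonormal basis of their blocks. In addition, the components of each column should have the same value of $x$, so that the subtracted term vanishes. Both requirements can be met in $\mathbb R^3\oplus\mathbb R^3$.

For $0\le c\le1$ and $j=1,2,3$, define the unit vectors

$$
v_j(c)=\left(\sqrt{1-c}\,\cos\tfrac{2\pi j}{3},\ \sqrt{1-c}\,\sin\tfrac{2\pi j}{3},\ \sqrt c\right)^\top .
$$

Put $a_j=v_j(1/6)$, $b_j=v_j(1/2)$ and $Z=\operatorname{diag}(-1/3,-1/3,2/3)$, and let

$$
\kappa=\frac{9+5\sqrt5}{8\sqrt2},\qquad \beta=\frac{77}{48}+\frac{7\kappa}{6}.
$$

Our family consists of the seven matrices

$$
A_j=a_ja_j^\top\oplus b_jb_j^\top,\qquad
A_{j+3}=b_jb_j^\top\oplus a_ja_j^\top\quad(j=1,2,3),\qquad
A_7=\sqrt\beta\,\bigl(Z\oplus(-Z)\bigr). \tag{3}
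$$

Let $W_0$ be the $6\times6$ matrix with columns

$$
w_j=\frac1{\sqrt2}\begin{pmatrix}a_j\\ b_j\end{pmatrix},\qquad
w_{j+3}=\frac1{\sqrt2}\begin{pmatrix}b_j\\ -a_j\end{pmatrix}\qquad(j=1,2,3).
$$

**Theorem 2.** *The real family (3) is simple, with two blocks of size three. The matrix $W_0$ is orthogonal, and*

$$
\min_{W\text{ orthogonal, adapted}}\operatorname{off}(W)-\operatorname{off}(W_0)
=\frac{\kappa}{36}\left(10\sqrt{10}+18\sqrt2-57\right)>0 .
$$

Consequently no minimiser of $\operatorname{off}$ yields a non-trivial block diagonal form of (3), whatever permutation is applied to its columns.

### 3.2 General block sizes

The example can be embedded in any larger pattern and is stable under perturbation.

**Theorem 3.** *Suppose that at least two of $p_1,\dots,p_m$ are greater than or equal to three. Let $K\ge8$ if $\mathbb F=\mathbb R$, and $K\ge14$ if $\mathbb F=\mathbb C$. Among the families with these block sizes, there is a non-empty open set of simple families with $\Delta>0$.*

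A genericity assumption therefore cannot rescue the conjecture. Together, Theorems 1 and 3 give the threshold.

**Corollary 1.** *Fix $m\ge2$ and either field. The conjecture holds for all families with $m$ blocks of size $q$ if and only if $q\le2$.*

### 3.3 An illustration

For the family (3), the best adapted orthogonal matrix has $\operatorname{off}\approx5.687$. It is obtained by using the basis $v_1(1/3),v_2(1/3),v_3(1/3)$ in each block. The matrix $W_0$ has $\operatorname{off}\approx5.683$, although each of its columns takes exactly half of its squared length from each block.

The family arises in a time series model. For small $\delta>0$, the function

$$
\frac1{2\pi}\Bigl(I+2\delta\sum_{k=1}^7A_k\cos k\lambda\Bigr)
$$

is positive definite, and is therefore the spectral density of a stationary Gaussian process in $\mathbb R^6$. The process has identity covariance and autocovariance $\delta A_k$ at lag $k$. Its first three coordinates are independent of its last three. By Theorem 2, SOBI with lags $1,\dots,7$ fails to separate these two groups, even when it is given the exact autocovariances and is solved to global optimality.

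## 4 Measuring the extent of the failure

### 4.1 High-dimensional families

The margin in Theorem 2 is small, but in higher dimensions it can be a fixed proportion of the criterion. Let $p-1$ be a prime congruent to $1$ modulo $4$. By Paley (1933), there is a symmetric $p\times p$ matrix $C$ with zero diagonal, entries $\pm1$ elsewhere, and $C^2=(p-1)I$. Put $S=C/\sqrt{p-1}$ and

$$
A_k=e_ke_k^\top+Se_ke_k^\top S,\qquad k=1,\dots,p, \tag{4}
$$

where $e_1,\dots,e_p$ is the standard basis. Let $V_+$ and $V_-$ be the eigenspaces of $S$ for the eigenvalues $1$ and $-1$.

**Theorem 4.** *The real family (4) is simple, with blocks $V_+$ and $V_-$ of size $p/2$. The identity matrix is a global minimiser of $\operatorname{off}$, and each of its columns makes an angle of $\pi/4$ with both blocks. As $p\to\infty$,*

$$
\min_{W\text{ orthogonal, adapted}}\operatorname{off}(W)\ \ge\ \left(\frac{25}{24}-o(1)\right)\operatorname{off}(I).
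$$

### 4.2 Non-orthogonal diagonalisers

For positive definite matrices $C_1,\dots,C_N$, the criterion of Pham (2001) is defined on all invertible $W$ by

$$
\Phi(W)=\sum_{k=1}^N\left\{\log\det\operatorname{diag}(W^*C_kW)-\log\det(W^*C_kW)\right\}.
$$

**Proposition 1.** *Suppose that $A_1,\dots,A_K$ have $\Delta>0$, and apply $\Phi$ to the $2K$ matrices $I\pm\varepsilon A_k$. For all sufficiently small $\varepsilon>0$, there is a unitary $W_1$ such that $\Phi(W_1)<\Phi(W)$ for every adapted invertible $W$.*

Suppose that a congruence puts all of $I\pm\varepsilon A_k$ in block diagonal form. Then it does the same to $I$ and to every $A_k$, so its groups of columns span common invariant subspaces. Proposition 1, applied to (3), therefore disproves the conjecture for this criterion as well.

## 5 Conclusions

We have shown that joint diagonalisation followed by a permutation is justified for blocks of size at most two, and that it can fail once two blocks have size three or more. The failure occurs for exact matrices, on open sets of families, in both fields, and under both the least squares and the likelihood criteria. Methods that treat the blocks directly are therefore needed for a general guarantee.

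Our results concern global minimisers. An iterative algorithm may stop at an adapted local minimum and so return the correct blocks for a family with $\Delta>0$. We have also left open the classification of the patterns with exactly one block of size three or more.

## Supplement: proofs

### S.1 Proof of Theorem 1

Let $W$ be unitary. By (1),

$$
J(W)\le\sum_r\sum_i\pi_{ir}f(u_{ir}). \tag{5}
$$

If $p_r=1$, the inner sum equals $\|\mu_r\|^2$ by (2).

If $p_r=2$, put $N(u)=uu^*-I_{V_r}/2$ for a unit vector $u\in V_r$. This operator is traceless, $\|N(u)\|_F^2=1/2$, and $x(u)=\mu_r+L_rN(u)$. By (2), $\sum_i\pi_{ir}N(u_{ir})=0$ and $\sum_i\pi_{ir}=2$. Hence

$$
\sum_i\pi_{ir}f(u_{ir})=2\|\mu_r\|^2+\sum_i\pi_{ir}\|L_rN(u_{ir})\|^2\le2\|\mu_r\|^2+\sigma_r^2. \tag{6}
$$

Let $N_r$ be a leading right singular vector of $L_r$ with $\|N_r\|_F=1$. It is a traceless Hermitian operator in dimension two, so its eigenvalues are $\pm1/\sqrt2$. Its orthonormal eigenvectors $u_\pm$ satisfy $N(u_\pm)=\pm N_r/\sqrt2$. Taking these vectors in every block of size two gives an adapted matrix with equality in (5) and (6). This proves the first assertion.

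For the second, observe that the blocks are linearly and bijectively parametrised by the pairs $(\mu_r,L_r)$. For almost every $L_r$ the largest singular value is simple. Fix such maps, and define $T_r=\{\mu_r\pm L_rN_r/\sqrt2\}$ if $p_r=2$ and $T_r=\{\mu_r\}$ if $p_r=1$. For almost every $(\mu_1,\dots,\mu_m)$ these finite sets are pairwise disjoint.

A maximiser of $J$ attains equality in (5) and (6). Equality in (6) forces $x(u_{ir})\in T_r$ whenever $\pi_{ir}>0$. Equality in (5) forces $x(u_{ir})=x(u_{is})$ whenever $\pi_{ir}\pi_{is}>0$. When the $T_r$ are disjoint, each column therefore has only one non-zero weight. ∎

### S.2 Two lemmas

The first lemma also follows from the description by Bengtsson et al. (2005) of the largest ball of unistochastic $3\times3$ matrices. We give a direct proof.

**Lemma 1.** *Every real orthogonal $3\times3$ matrix $O$ satisfies $\sum_{j,l}O_{jl}^4\ge11/9$.*

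*Proof.* Index the rows and columns by $0,1,2$, and let $\omega$ be a primitive cube root of unity. The matrix $(O_{jl}^2)$ has unit row and column sums. Its discrete Fourier expansion therefore takes the form

$$
3O_{jl}^2=1+\operatorname{Re}(\zeta_j\omega^l),\qquad \zeta_j=y\omega^j+z\omega^{-j},
$$

for some $y,z\in\mathbb C$. With $R=|y|^2+|z|^2$, Parseval's identity gives $\sum O_{jl}^4=1+R/2$. We must show that $R\ge4/9$.

Multiplying the expansions of rows 1 and 2 gives

$$
h_l:=9O_{1l}^2O_{2l}^2=\alpha+\operatorname{Re}(\eta\omega^l),
$$

where

$$
\alpha=1+\tfrac12\operatorname{Re}(\zeta_1\bar\zeta_2),\qquad \eta=\zeta_1+\zeta_2+\tfrac12\overline{\zeta_1\zeta_2}.
$$

The three numbers $3O_{1l}O_{2l}$ sum to zero, which implies $(\sum_l h_l)^2=2\sum_l h_l^2$. Since $\sum_l h_l=3\alpha$ and $\sum_l h_l^2=3\alpha^2+\frac32|\eta|^2$, this says that $\alpha^2=|\eta|^2$. Expanding both sides,

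$$
0=1+\operatorname{Re}(\zeta_1\bar\zeta_2)-|\zeta_1+\zeta_2|^2-\operatorname{Re}\{(\zeta_1+\zeta_2)\zeta_1\zeta_2\}-\tfrac14\{\operatorname{Im}(\zeta_1\bar\zeta_2)\}^2 .
$$

Now

$$
\zeta_1+\zeta_2=-(y+z),\qquad \zeta_1\zeta_2=y^2-yz+z^2,\qquad
\zeta_1\bar\zeta_2=|y|^2\omega^2+|z|^2\omega+2\operatorname{Re}(y\bar z).
$$

Substitution gives

$$
1=\tfrac32R-\operatorname{Re}(y^3+z^3)+\tfrac3{16}(|y|^2-|z|^2)^2\le\tfrac32R+R^{3/2}+\tfrac3{16}R^2 .
$$

The right-hand side is increasing in $R$ and equals $1$ at $R=4/9$. ∎

**Lemma 2.** *Let $m=2$. Suppose that neither block has a non-trivial common invariant subspace, and that some product of the $A_k$ has different traces on the two blocks. Then the family is simple.*

*Proof.* This is a form of Schur's lemma. A Hermitian operator on one block that commutes with the family is scalar, because its eigenspaces are invariant.

Let $\Pi$ be the orthogonal projection onto a common invariant subspace. It commutes with every $A_k$, so its two diagonal blocks are scalar. Its off-diagonal block $T$ satisfies $A_k^{(1)}T=TA_k^{(2)}$, so $T^*T$ and $TT^*$ are scalar too. If $T\neq0$, it is a multiple of a unitary equivalence between the two blocks, which contradicts the trace condition. Hence $T=0$, and each diagonal block of $\Pi$ is zero or the identity. ∎

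### S.3 Proof of Theorem 2

*Orthogonality and simplicity.* For $j\ne l$ we have $\langle v_j(c),v_l(c)\rangle=(3c-1)/2$. Thus

$$
\langle a_j,a_l\rangle=-\tfrac14,\qquad \langle b_j,b_l\rangle=\tfrac14\quad(j\ne l),\qquad
\langle a_j,b_l\rangle=\langle b_j,a_l\rangle\quad(\text{all }j,l). \tag{7}
$$

These relations show that $W_0$ is orthogonal.

A subspace invariant under $a_ja_j^\top$ either contains $a_j$ or is orthogonal to it. The $a_j$ are pairwise non-orthogonal and span $\mathbb R^3$, so neither block has a non-trivial common invariant subspace. The traces of $A_7^3$ on the two blocks are non-zero and have opposite signs. The family is simple by Lemma 2.

*The value at $W_0$.* On either block, the function $f$ at a unit vector $u\in\mathbb R^3$ with third coordinate $z$ equals

$$
F(u)=\sum_{l=1}^3\left\{\langle u,a_l\rangle^4+\langle u,b_l\rangle^4\right\}+\beta\left(z^2-\tfrac13\right)^2 .
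$$

By (7), and since $a_j^\top Za_j=-1/6=-b_j^\top Zb_j$, the two components of each column of $W_0$ have the same value of $x$. Identity (1) therefore gives

$$
J(W_0)=\sum_{j=1}^3\{F(a_j)+F(b_j)\}. \tag{8}
$$

*A normal form for $F$.* Write $u=(\rho\cos\varphi,\rho\sin\varphi,z)$ with $\rho^2=1-z^2$. Put $H(u)=\rho^3z\cos3\varphi$ and $t(c)=\sqrt c\,(1-c)^{3/2}$. The averages over $j$ of the first four powers of $\cos(\varphi-2\pi j/3)$ are $0$, $\frac12$, $\frac14\cos3\varphi$ and $\frac38$. Hence

$$
\sum_{j}\langle u,v_j(c)\rangle^4
=\tfrac98(1-c)^2\rho^4+9c(1-c)\rho^2z^2+3c^2z^4+3t(c)H(u). \tag{9}
$$

Up to an affine function of $z^2$, the right-hand side equals

$$
P(c)z^4+3t(c)H(u),\qquad P(c)=\tfrac38(35c^2-30c+3).
$$

We shall use the values

$$
P(\tfrac16)+P(\tfrac12)=-\tfrac{77}{48},\qquad P(\tfrac13)=-\tfrac76,\qquad
t(\tfrac16)=\tfrac{5\sqrt5}{36},\qquad t(\tfrac12)=\tfrac14,\qquad t(\tfrac13)=\tfrac{2\sqrt2}{9}.
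$$

Let $n_j$ be $v_j(1/3)$ with the sign of its third coordinate reversed. The $n_j$ form an orthonormal basis. Put $G(u)=\sum_j\langle u,n_j\rangle^4$. This is given by (9) with $c=1/3$ and with $H$ replaced by $-H$.

In $F+\kappa G$, the coefficient of $H$ is $3\{t(\frac16)+t(\frac12)-\kappa t(\frac13)\}=0$. The coefficient of $z^4$ is $-\frac{77}{48}+\beta-\frac76\kappa=0$. Thus there are constants $\lambda_0,\lambda_1$ such that, on the unit sphere,

$$
F(u)=\lambda_0+\lambda_1z^2-\kappa G(u). \tag{10}
$$

*The adapted optimum.* Over any orthonormal basis of $\mathbb R^3$, the values of $z^2$ sum to $1$. By Lemma 1, the values of $G$ sum to at least $11/9$. The basis $v_j(1/3)$ attains this bound, since the inner products of each of its vectors with the $n_l$ are $1/3$, $-2/3$ and $-2/3$. Therefore

$$
\max_{W\text{ orthogonal, adapted}}J(W)=6\lambda_0+2\lambda_1-\tfrac{22}9\kappa . \tag{11}
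$$

*Comparison.* At $u=v_j(c)$ we have $z^2=c$ and $H(u)=t(c)$, so

$$
G(v_j(c))=\tfrac12(1-c)^2+2c(1-c)+\tfrac13c^2-\tfrac{2\sqrt2}{3}\,t(c).
$$

In particular,

$$
G(a_j)=\tfrac{137}{216}-\tfrac{5\sqrt{10}}{54},\qquad G(b_j)=\tfrac{17}{24}-\tfrac{\sqrt2}{6}.
$$

The values of $z^2$ over the six vectors $a_j,b_j$ sum to $2$. By (8) and (10),

$$
J(W_0)=6\lambda_0+2\lambda_1-\frac{\kappa}{36}\left(145-10\sqrt{10}-18\sqrt2\right).
$$

Subtracting (11) gives the stated difference. It is positive because $10\sqrt{10}>31.62$ and $18\sqrt2>25.45$. ∎

### S.4 Proof of Theorem 3

If $g$ and $\psi$ are continuous on a compact set, then

$$
\max(g+M\psi)-M\max\psi\ \longrightarrow\ \max\{g:\psi=\max\psi\}\qquad(M\to\infty). \tag{12}
$$

Indeed, every limit point of maximisers of $g+M\psi$ maximises $\psi$. We apply (12) twice on the compact set of adapted unitary matrices.

*The complex case with two blocks of size three.* By (7), exchanging $a_ja_j^\top$ with $b_jb_j^\top$ for every $j$ preserves all Frobenius inner products among these six matrices. The exchange therefore extends to a linear isometry $\tau$ of the space of real symmetric $3\times3$ matrices. Let $E_1,\dots,E_6$ be an orthonormal basis of that space, and append to (3) the matrices $\sqrt M\,(E_k\oplus\tau E_k)$. Write $M\psi(W)$ for their contribution to $J(W)$.

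A complex unit vector $u$ in either block contributes

$$
\|\operatorname{Re}(uu^*)\|_F^2=\tfrac12\left(1+|u^\top u|^2\right)\le1
$$

to $\psi$, with equality exactly when $u$ is real up to a phase. So $\psi\le6$ on adapted matrices, with equality exactly for those that are real up to phases of the columns.

By the choice of $\tau$, we have $w_j^\top(E_k\oplus\tau E_k)w_j=a_j^\top E_ka_j$ and $w_{j+3}^\top(E_k\oplus\tau E_k)w_{j+3}=b_j^\top E_kb_j$. Hence $\psi(W_0)=6$. By (12) and Theorem 2, $W_0$ is strictly better than every adapted unitary matrix once $M$ is large. This gives a complex example with 13 matrices.

*General block sizes.* Assume that $p_1,p_2\ge3$, and choose three-dimensional subspaces $U_1\subset V_1$ and $U_2\subset V_2$. Place the example for the field $\mathbb F$ on $U=U_1\oplus U_2$, and extend its matrices by zero. Choose an orthonormal basis of $U^\perp$ whose vectors each lie in some $V_r$. Let $D$ vanish on $U$ and be diagonal in this basis, with distinct non-zero real entries. Append the matrix $\sqrt M D$ to the family, with a new parameter $M$.

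Its contribution to $J$ is $M\psi(W)$, where now $\psi(W)=\sum_i(w_i^*Dw_i)^2\le\|D\|_F^2$. Equality holds exactly when all the columns are eigenvectors of $D$. An adapted matrix with this property consists, up to order and phases, of the chosen basis of $U^\perp$ and orthonormal bases of $U_1$ and $U_2$. The matrix consisting of $W_0$ and the chosen basis of $U^\perp$ also attains equality. By (12), the latter is strictly better than every adapted matrix for large $M$. We have used 8 matrices in the real case and 14 in the complex case, and zero matrices can be appended to reach any larger $K$.

*Openness and simplicity.* Both minima in Definition 1 are continuous in the entries of the blocks, so $\{\Delta>0\}$ is open.

Consider the families in which $A_1$ has $p$ distinct eigenvalues and, in the eigenbasis of $A_1$, the diagonal blocks of $A_2$ have no zero entry. They form an open dense set. For such a family, a common invariant subspace is spanned by eigenvectors of $A_1$. If it contains one of those in $V_r$, then invariance under $A_2$ shows that it contains all of them. These families are therefore simple, and their intersection with $\{\Delta>0\}$ is the required set. ∎

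### S.5 Proof of Theorem 4

Put $\theta=(p-1)^{-1/2}$ and $d=p/2$. Since $S^2=I$ and $\operatorname{tr}S=0$, both $V_\pm$ have dimension $d$. The vectors $g_k^\pm=(e_k\pm Se_k)/\sqrt2$ are unit vectors in $V_\pm$, and

$$
A_k=g_k^+g_k^{+\top}+g_k^-g_k^{-\top},\qquad
\langle g_k^\pm,g_l^\pm\rangle=(I\pm S)_{kl},\qquad
\sum_kg_k^\pm g_k^{\pm\top}=I\pm S .
$$

They are the equiangular lines associated with a conference matrix (van Lint and Seidel, 1966). In each block they are pairwise non-orthogonal and span the block. The traces of $A_1A_2A_3$ on $V_\pm$ are $\pm S_{12}S_{23}S_{31}\ne0$. As in S.3, Lemma 2 shows that the family is simple. The angle statement follows from $e_k=(g_k^++g_k^-)/\sqrt2$.

*The global minimum.* Let $w\in V_+$ be a unit vector, and put $y_k=\langle w,g_k^+\rangle^2$. Then $\sum_k y_k=2$ and $f(w)=\|y\|^2$. The matrices $g_k^+g_k^{+\top}$ have Gram matrix $\Gamma=(1-\theta^2)I+\theta^2\mathbf 1\mathbf 1^\top$. The projection of $ww^\top$ onto their span has norm at most one. Using $(p-1)\theta^2=1$, we obtain

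$$
1\ge y^\top\Gamma^{-1}y=\frac{\|y\|^2-2\theta^2}{1-\theta^2}.
$$

Thus $f(w)\le1+\theta^2$. The same holds on $V_-$, and by (1) it holds for every unit vector.

On the other hand, $f(e_k)=1+(p-1)\theta^4=1+\theta^2$. So $I$ maximises $J$. As $\sum_k\|A_k\|_F^2=2p$, we have $\operatorname{off}(I)=p(1-\theta^2)$.

*Adapted matrices.* Keep the notation $w$ and $y$. The Gram matrix of any $n$ of the $g_k^+$ has norm at most $1+n\theta$. Hence the $n$ largest $y_k$ sum to at most $1+n\theta$, and each of the others is at most $2/n$. Taking $n=\lceil2/\sqrt\theta\rceil$, which is less than $p$ for large $p$, gives

$$
f(w)\le\max_ky_k+n\theta+4/n\le\max_ky_k+5\sqrt\theta. \tag{13}
$$

Let $w_1,\dots,w_d$ be an orthonormal basis of $V_+$, and put $\eta_i=\max_k\langle w_i,g_k^+\rangle^2$. Relabel so that $\eta_i>1/2$ exactly for $i\le q$. For these $i$, choose $h_i=\pm g_{k(i)}^+$ with $\langle w_i,h_i\rangle=\sqrt{\eta_i}$. The indices $k(i)$ are distinct, by Bessel's inequality.

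Let $B$ and $E$ have columns $h_i$ and $w_i$, $i\le q$. Then $\|B\|\le\sqrt2$, $\|E\|\le1$, and

$$
\|B-E\|_F^2=2\sum_{i\le q}(1-\sqrt{\eta_i})\le2\sum_{i\le q}(1-\eta_i).
$$

From $B^\top B-I=B^\top(B-E)+(B-E)^\top E$ we obtain

$$
q(q-1)\theta^2=\|B^\top B-I\|_F^2\le(1+\sqrt2)^2\|B-E\|_F^2\le12\sum_{i\le q}(1-\eta_i).
$$

Since $\theta^2>1/(2d)$, it follows that

$$
\sum_{i\le d}(1-\eta_i)\ge\frac{d-q}{2}+\frac{q(q-1)}{24d}\ge\frac{d-1}{24}.
$$

The last step holds because the middle expression decreases in $q$ on $[0,d]$. The same argument applies to $V_-$. By (13), every adapted orthogonal $W$ satisfies

$$
\operatorname{off}(W)=2p-J(W)\ge p+\frac{p-2}{24}-5p\sqrt\theta .
$$

Dividing by $\operatorname{off}(I)$ completes the proof. ∎

### S.6 Proof of Proposition 1

The criterion $\Phi$ is invariant under rescaling of the columns, so we consider only matrices $W$ with unit columns. Below, the implied constants depend only on $A_1,\dots,A_K$.

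Let $R_k^\pm$ be the matrix $W^*(I\pm\varepsilon A_k)W$ normalised to have unit diagonal. Then $\Phi(W)=-\sum_{k,\pm}\log\det R_k^\pm$. Each term equals $\sum(\lambda-1-\log\lambda)\ge0$, summed over the eigenvalues $\lambda$ of $R_k^\pm$.

Let $E$ and $B_k$ be the off-diagonal parts of $W^*W$ and $W^*A_kW$. Each off-diagonal entry of $R_k^\pm$ is the corresponding entry of $E\pm\varepsilon B_k$, multiplied by $1+O(\varepsilon)$. If $E=O(\varepsilon)$, a Taylor expansion therefore gives

$$
\Phi(W)=\tfrac12\sum_{k,\pm}\|E\pm\varepsilon B_k\|_F^2+O(\varepsilon^3)
=K\|E\|_F^2+\varepsilon^2\sum_k\|B_k\|_F^2+O(\varepsilon^3). \tag{14}
$$

Let $W_1$ be a unitary minimiser of $\operatorname{off}$. By (14), $\Phi(W_1)=\varepsilon^2\operatorname{off}(W_1)+O(\varepsilon^3)$.

Suppose that an adapted $W$ has $\Phi(W)\le\Phi(W_1)$. Then every eigenvalue of every $R_k^\pm$ is $1+O(\varepsilon)$, so $E=O(\varepsilon)$. The unitary matrix $Q=W(W^*W)^{-1/2}$ is adapted, because $W^*W$ is block diagonal up to a permutation, and $Q=W+O(\varepsilon)$. Now (14) yields

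$$
\Phi(W)\ge\varepsilon^2\operatorname{off}(Q)-O(\varepsilon^3)\ge\Phi(W_1)+\varepsilon^2\Delta-O(\varepsilon^3).
$$

For small $\varepsilon$ this is a contradiction. ∎
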